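# Universality for critical KCM with finitely many stable directions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartarsky, Martinelli and Toninelli proved that a critical kinetically constrained model on $\mathbb Z^2$ with difficulty $\alpha$ and finitely many stable directions has mean infection time $\exp(O(q^{-\alpha}\log^3(1/q)))$ as the infection density $q$ vanishes. We give a short proof, which bounds the relaxation time as well. It tracks a single quantity, the number of additional infections needed to infect a site reversibly. This quantity obeys the composition rules of space-bounded reversible computation. These rules show that a droplet able to grow in an open semicircle of directions can also grow in its closure, and hence in all directions.

## 1. Introduction

### 1.1. Kinetically constrained models

An *update family* $\mathcal U$ consists of finitely many finite subsets of $\mathbb Z^2\setminus\{0\}$, its *rules*. We describe a configuration by its set $A\subset\mathbb Z^2$ of *infected* sites. Put $c_x(A)=1$ if $x+X\subset A$ for some rule $X$, and $c_x(A)=0$ otherwise. In the *kinetically constrained model* (KCM), every site $x$ with $c_x=1$ is resampled at rate one, and becomes infected with probability $q$ and healthy with probability $1-q$.

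The product measure $\mu$ with infection density $q$ is reversible, and the Dirichlet form is
$$\mathcal D(f)=\sum_{x\in\mathbb Z^2}\mu\big(c_x\operatorname{Var}_x(f)\big),$$
where $\operatorname{Var}_x$ is the variance over the state of $x$. The *relaxation time* $T_{\rm rel}$ is the least constant such that $\operatorname{Var}(f)\le T_{\rm rel}\mathcal D(f)$ for all local $f$. Let $\tau_0$ be the first time at which the origin is infected. For the stationary process one has the standard bound [4, Theorem 4.7]
$$\mathbb E_\mu(\tau_0)\le T_{\rm rel}/q.\tag{1}$$

### 1.2. $\mathcal U$-bootstrap percolation

The *closure* $[A]_{\mathcal U}$ is obtained from $A$ by repeatedly infecting all sites with $c_x=1$. Whenever a region of $\mathbb R^2$ is used as a set of sites, we mean its intersection with $\mathbb Z^2$.

For $u\in S^1$ let $\mathbb H_u=\{x\in\mathbb R^2:\langle x,u\rangle<0\}$. The direction $u$ is *stable* if $[\mathbb H_u]_{\mathcal U}=\mathbb H_u$, or equivalently if $\mathbb H_u$ contains no rule. We consider only families with finitely many stable directions. Such a family is *critical* if each open semicircle contains a stable direction [3].

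The *difficulty* $\alpha(u)$ is $0$ for unstable $u$. For stable $u$ it is the least size of a set $Z\subset\mathbb Z^2$ for which $[\mathbb H_u\cup Z]_{\mathcal U}\setminus\mathbb H_u$ is infinite. The difficulty $\alpha$ of $\mathcal U$ is the minimum, over open semicircles, of the largest difficulty in the semicircle. For critical families $1\le\alpha<\infty$.

Let $T_{\mathcal U}$ be the median number of rounds in which bootstrap percolation started from $\mu$ infects the origin. For critical families, Bollobás, Duminil-Copin, Morris and Smith [2] showed that $T_{\mathcal U}\ge\exp(\Omega(q^{-\alpha}))$. Moreover, $\mathbb E_\mu(\tau_0)=\Omega(T_{\mathcal U})$ by [13, Lemma 4.3]. Thus
$$\mathbb E_\mu(\tau_0)\ge\exp\big(\Omega(q^{-\alpha})\big).\tag{2}$$

### 1.3. Main result

**Theorem 1.** *Suppose that $\mathcal U$ is critical, has difficulty $\alpha$ and has finitely many stable directions. As $q\to0$, both $T_{\rm rel}$ and $\mathbb E_\mu(\tau_0)$ are at most*
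$$\exp\big(O(q^{-\alpha}\log^3(1/q))\big),$$
*and*
$$\lim_{q\to0}\frac{\log\log\mathbb E_\mu(\tau_0)}{\log(1/q)}=\alpha.$$

The assertions about $\mathbb E_\mu(\tau_0)$ are Theorem 1 of Hartarsky, Martinelli and Toninelli [9], where the lower bound is likewise taken from (2). With infinitely many stable directions the limit is $2\alpha$ instead [8, 12]. By (1) and (2) it suffices to bound $T_{\rm rel}$. We do so without using any further result on KCM or bootstrap percolation.

The proof in [9] establishes conditioned Poincaré inequalities on a growing family of snail-shaped regions, by bisection and auxiliary block dynamics. It imports from [12] the analysis of the motion in the easy direction, estimates for generalised one-dimensional KCM, and an a priori bound on the tail of $\tau_0$. The later treatments [6] and [10, Chapters 5–6] develop this scheme of nested Poincaré inequalities further. We need none of these ingredients. We also need no analogue of the simplifying Assumption 4.1 under which [9] is written.

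Several ideas below are borrowed.

- The mechanism, in which a droplet makes long excursions to find help for growing in hard directions, is the discovery of [9]. Its authors also mention, without details, that it could be implemented by canonical paths.
- Lemma 3.7 is the checkpointing argument of Bennett [1] (see also [11]), combined with the usual way of composing space-bounded computations by recomputation. Checkpointing is familiar in KCM from the East model [5].
- Quasi-stable directions come from [3], and helping sets from [2].
- Lemma 3.8 is a variant of the Poincaré inequality of Martinelli and Toninelli [13, Theorem 2]. Its use with a path of good boxes leading to a droplet also follows [13].

Our contribution is to show that recomputation reduces the mechanism of [9] to one deterministic lemma about a single side of a single polygon (Lemma 4.6). We also treat general helping sets without any periodicity argument (Lemmas 3.4 and 4.5).

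### 1.4. Organisation of the paper

Section 2 explains the idea informally. Section 3 introduces droplets, helping sets and two general tools. Section 4 contains the deterministic core, and Section 5 deduces Theorem 1. Section 6 mentions a remaining question, and the Appendix proves Lemma 3.8.

## 2. Some heuristics behind Theorem 1

Keep the initial infections $A$ fixed, and regard every other infection as a pebble, which may be placed or removed only where the constraint holds. Using $N$ pebbles in a region of size $q^{-O(1)}$ costs a factor $q^{-O(N)}$ in energy and entropy. We can therefore afford $N\approx R\log(1/q)$ pebbles, where $R\approx q^{-\alpha}\log(1/q)$ is the diameter of a droplet.

A droplet can be stored with $O(R)$ pebbles, because its interior can be recovered from its boundary. If it can take one step in some direction, it can take $q^{-O(1)}$ steps while storing only $O(\log(1/q))$ intermediate copies, as in the East model.

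Suppose that the droplet can move to the right. Then each site of a long horizontal strip can be infected within our budget. We cannot afford to infect the whole strip at once. However, a flip inspects only boundedly many sites, and these can be infected just before the flip and cleaned just after it. *We may therefore behave as if the entire strip were infected.*

The row above such a long strip typically contains a run of consecutive infections, which spreads back along the strip to the top of the original droplet. So the droplet can grow upwards too. After boundedly many such turns it can move in every direction. It can then travel arbitrarily far, since each new copy is able to erase the previous one.

## 3. Notation and preliminaries

Throughout, $q$ is sufficiently small, and constants depend only on $\mathcal U$ unless stated otherwise. Fix an integer $r$ bounding the size of each rule and the norm of each of its elements. We write $B(x,s)$ for the closed Euclidean ball and $\mathbb N=\{0,1,\dots\}$. The scales we use are
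$$h=\lceil C_0q^{-\alpha}\log(1/q)\rceil,\qquad \rho=3rh,\qquad R=C_1h,$$
$$N=\lceil R\log(1/q)\rceil,\qquad L=\lceil q^{-r-\alpha}\rceil,\qquad M=L^2.$$
The large constants $C_1$ and $C_0$ are chosen in Sections 3.1.2 and 5.2.2 respectively. Note that $R=o(L)$ and $\log M=O(\log(1/q))$.

### 3.1. Bootstrap percolation

#### 3.1.1. Stable and quasi-stable directions

Let $\mathcal Q$ be the finite set of directions orthogonal to $e_1$, to $e_2$, or to an element of some rule. For $v\ne0$ put $\mathcal Q_v=\{u\in\mathcal Q:\langle u,v\rangle>0\}$.

**Lemma 3.1.** *All directions outside $\mathcal Q$ are unstable. If $u,u'$ are consecutive in $\mathcal Q$, there is a rule $X(u,u')\subset\overline{\mathbb H}_u\cap\overline{\mathbb H}_{u'}$.*

*Proof.* As $w$ ranges over the open arc between $u$ and $u'$, the sign of $\langle y,w\rangle$ is constant for every element $y$ of every rule. The arc contains an unstable direction, since only finitely many directions are stable. Hence one rule lies in $\mathbb H_w$ for all $w$ in the arc. Let $w$ tend to either endpoint. ∎

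Take an open semicircle on which the difficulty is at most $\alpha$, and rotate it until its endpoints first belong to $\mathcal Q$. Only unstable directions enter it during the rotation. We obtain $v_0\in\mathbb Z^2\setminus\{0\}$ with
$$\alpha(u)\le\alpha\quad\text{for all }u\in\mathcal Q_{v_0}.$$

Fix also a direction $u_*$ of irrational slope with $\langle u_*,v_0\rangle>0$, and write $\mathbb H=\mathbb H_{u_*}$. By Lemma 3.1 there is a rule $X_*\subset\mathbb H$. After reflecting the coordinate axes if necessary, we may assume that $e_1,e_2\in\mathbb H$. The function $\langle\cdot,u_*\rangle$ is injective on $\mathbb Z^2$, and we order the sites by its value.

#### 3.1.2. Geometric setup

Let $V$ be the set of primitive lattice vectors in $\mathbb H$ that are orthogonal to a direction of $\mathcal Q$, and let
$$D_*=\Big\{\sum_{v\in V}t_vv:\ -1<t_v<R\text{ for all }v\in V\Big\}.$$
This is an open convex polygon containing $0$, and its set of outer normals is $\mathcal Q$.

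**Definition 3.2.** A *droplet* $D$ is a translate of $D_*$ by a vector of $\mathbb R^2$.

- For $u\in\mathcal Q$, $\partial_uD$ is the side with outer normal $u$, without its endpoints. Its *central sites* are its lattice points within distance $r$ of its midpoint.
- The *$v$-front* of $D$ is the union of the sides $\partial_uD$ with $u\in\mathcal Q_v$ and of the corners at which two of these sides meet.
- The *frame* $F(D)$ is the set of sites of $D$ within distance $r$ of $\mathbb R^2\setminus D$.

Fronts and frames contain $O(R)$ sites. Up to a bounded translation, $D_*$ is the dilation by $R+1$ of a fixed polygon which has a corner at $0$ and whose closure lies in $\mathbb H\cup\{0\}$. So we can fix $C_1$ large enough that
$$B(x,\rho)\cap(x+\mathbb H_u)\subset D\quad\text{for each central site }x\text{ of }\partial_uD,\tag{3}$$
$$B(x,\rho)\subset\mathbb H\quad\text{for each central site }x\text{ of a side of }D_*.\tag{4}$$

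**Lemma 3.3.** *Suppose that $D$ and the central sites of all $\partial_uD$, $u\in\mathcal Q_v$, are infected. Then the rest of the $v$-front can be infected one site at a time, respecting the constraints and changing no other site.*

*Proof.* On each side $\partial_uD$ of the front, treat the non-central sites $x$ in order of increasing distance from the midpoint. Let $u'$ be the normal of the other side at the corner nearer to $x$, and let $y\in X(u,u')$.

The point $x+y$ satisfies strictly the inequality defining $D$ in direction $u'$, because $x$ does and $\langle y,u'\rangle\le0$. The same holds in all directions of $\mathcal Q\setminus\{u,u'\}$, because by scaling $x$ is at distance $\Omega(R)$ from the lines of those sides. Hence $x+y\in D$ if $\langle y,u\rangle<0$. Otherwise $y$ is parallel to the side and points away from the corner. Since $\|y\|\le r$, the site $x+y$ is then on $\partial_uD$ and closer to the midpoint. In both cases $x+y$ is already infected.

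Finally, if $x$ is the corner between $\partial_uD$ and $\partial_{u'}D$, then $x+X(u,u')\subset D\cup\partial_uD\cup\partial_{u'}D$. ∎

#### 3.1.3. Helping sets

For each stable $u\in\mathcal Q_{v_0}$, fix $Z_u$ with $1\le|Z_u|\le\alpha$ such that $[\mathbb H_u\cup Z_u]_{\mathcal U}\setminus\mathbb H_u$ is infinite.

**Lemma 3.4.** *There are distinct sites $y^u_1,y^u_2,\ldots\notin\mathbb H_u$ with $\|y_i^u\|\le ri+O(1)$ such that the constraint at $y_i^u$ is satisfied by $\mathbb H_u\cup Z_u\cup\{y^u_j:j<i\}$.*

*Proof.* Starting from $\mathbb H_u\cup Z_u$, infect healthy sites whose constraint is satisfied, one at a time. By the choice of $Z_u$ this never stops. Let $y_i^u$ be the $i$-th such site and $X$ the rule used. As $u$ is stable, $X\not\subset\mathbb H_u$, and so $y_i^u+X\not\subset\mathbb H_u$. Thus $y_i^u$ is within distance $r$ of $Z_u\cup\{y_j^u:j<i\}$, and the bound follows by induction. ∎

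**Definition 3.5.** A *test* is one of the following collections of sets, where $x\in\mathbb Z^2$. Its members are called *helping sets*.

- For stable $u\in\mathcal Q_{v_0}$, the *short test* at $(x,u)$ consists of the sets $x-y_i^u+Z_u$ with $1\le i\le h$.
- For $v\in V\cup(-V)$, the *long test* at $(x,v)$ consists of the sets $\{x+(j+1)v,\dots,x+(j+r)v\}$ with $0\le j<L$.

A configuration *passes* a test if it contains one of its helping sets. A region $W$ is *good for $A$* if $A$ passes every test whose helping sets all lie in $W$.

Goodness is preserved by enlarging $A$ or shrinking $W$.

**Observation 3.6.** *If sites are infected independently with probability $q/2$, a region with $m$ sites fails to be good with probability at most $O(m)\,q^{C_0/(2^\alpha\alpha^2)}$.*

*Proof.* Among $k$ distinct translates of a set of at most $a$ sites, one can greedily select $k/a^2$ disjoint ones. A short test therefore fails with probability at most $\exp(-h(q/2)^\alpha/\alpha^2)$. A long test fails with probability at most $\exp(-L(q/2)^r/r^2)$, which is smaller than any fixed power of $q$. The region contains $O(m)$ tests. ∎

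### 3.2. Some KCM tools

#### 3.2.1. Legal paths

A *legal path* is a finite sequence of configurations in which consecutive terms either coincide or differ at a single site whose constraint is satisfied. A legal path stays legal if we reverse it, or if we add a fixed set of infections to all its terms.

Fix a region $\Lambda$. An *$n$-path from $A$* is a legal path starting at $A$ whose terms all have the form $A\cup P$, with $P\subset\Lambda$ and $|P|\le n$. Let $[A]_n=[A]_n^\Lambda$ be the union of all terms of all $n$-paths from $A$. This set contains $A$ and is increasing in $A$ and $n$.

**Lemma 3.7.**

(a) (Cleaning) *If $S\subset[A]_n$ is finite, some $(n+|S|)$-path from $A$ ends at $A\cup S$. In particular, $[A\cup S]_n\subset[A]_{n+|S|}$.*

(b) (Recomputation) *If $T\subset[A]_n$, then $[A\cup T]_m\subset[A]_{n+m+r}$, whatever the size of $T$.*

(c) (Checkpointing) *Let $\ell\le2^k$. Suppose that $S_{j+1}\subset[A\cup S_j]_n$ for $0\le j<\ell$, and that $|S_j|\le s$ for $0<j<\ell$. Then $S_\ell\subset[A\cup S_0]_{n+ks}$.*

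*Proof.* (a) For $x\in S\setminus A$, follow an $n$-path until $x$ is infected, and then retrace it with $x$ added to every term. This leads from $A$ to $A\cup\{x\}$. Do this for each site of $S\setminus A$ in turn, keeping the earlier ones infected.

(b) Write an $m$-path from $A\cup T$ as $(A\cup T\cup P_i)_i$, with $P_i$ disjoint from $A\cup T$. It suffices to join $A\cup P_i$ to $A\cup P_{i+1}$ when they differ. Suppose that this step flips $x$ using the rule $X$, and set $S=(x+X)\cap T$, so that $|S|\le r$. The path from (a), with $P_i$ added, leads from $A\cup P_i$ to $A\cup S\cup P_i$. Now flip $x$, and follow the path from (a) backwards with $P_{i+1}$ added. At most $n+m+r$ sites outside $A$ are infected at any time.

(c) We use induction on $k$, the case $\ell\le1$ being trivial. With $j=\lceil\ell/2\rceil$ and $n'=n+(k-1)s$, we have $S_j\subset[A\cup S_0]_{n'}$ and $S_\ell\subset[A\cup S_0\cup S_j]_{n'}$. Apply (a) to the configuration $A\cup S_0$ and the set $S_j$. ∎

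#### 3.2.2. A Poincaré inequality

The next lemma allows us to impose a likely constraint that depends only on a half-plane. It is proved in the Appendix.

**Lemma 3.8.** *Let $(\xi_x)_{x\in\mathbb Z^2}$ be i.i.d. variables with finitely many values. Let the events $\mathcal G,\mathcal B_0,\dots,\mathcal B_m$ partition the probability space, with $\mathcal B_k$ determined by the variables in a finite set of sites $\Delta_k\subset\mathbb H$. Suppose that*
$$\sum_k\sqrt{(|\Delta_k|+1)\,\mathbb P(\mathcal B_k)}\le\frac12.\tag{5}$$
*Then, writing $\mathcal G^x$ for the translate of $\mathcal G$ by $x$, every local function $f$ satisfies*
$$\operatorname{Var}(f)\le4\sum_x\mathbb E\big(\mathbf 1_{\mathcal G^x}\operatorname{Var}_x(f)\big).$$

## 4. The core of the proof

### 4.1. Setup and key step

This section is deterministic. The configuration $A$ and the region $\Lambda$ are arbitrary, and no constant depends on them or on the position of a droplet.

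**Definition 4.1.** A droplet is *$C$-deep* if its $CL$-neighbourhood is contained in $\Lambda$ and is good for $A$. A direction $u\in\mathcal Q$ is *passable* if there is a constant $C$ with the following property: for all small $q$, all $A$ and $\Lambda$, and every $C$-deep droplet $D$, the central sites of $\partial_uD$ belong to $[A\cup D]_{CN}$.

**Theorem 4.2.** *Every direction of $\mathcal Q$ is passable.*

We first show that a droplet can be translated whenever the central sites of its front can be infected. We then check that the directions of $\mathcal Q_{v_0}$ are passable. Finally, we extend passability from an open semicircle to its endpoints.

### 4.2. Moving a droplet

**Lemma 4.3** (Recovering the interior). *If $D\subset\Lambda$ is a droplet, then $D\subset[F(D)]_{O(N)}$.*

*Proof.* List the $O(R^2)$ sites of $D$ in increasing order as $x_1,x_2,\dots$. Put $S_0=\varnothing$ and
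$$S_j=\{x_i:\ i\le j,\ \langle x_j-x_i,u_*\rangle\le r\}.$$
Then $|S_j|=O(R)$ and $S_{j+1}\subset S_j\cup\{x_{j+1}\}$. Either $x_{j+1}\in F(D)$, or $x_{j+1}+X_*$ lies in $D$ and hence in $S_j$. So $S_{j+1}\subset[F(D)\cup S_j]_1$. Lemma 3.7(c) gives $x_j\in[F(D)]_{O(R\log R)}$ for every $j$. ∎

**Lemma 4.4** (Translation). *Fix $v\in\mathbb Z^2\setminus\{0\}$ and a constant $C$. Let $D$ be a droplet, write $D(t)=D+tv$, and let $0\le\ell\le M$ be an integer. Suppose that for every real $t\in[0,\ell]$:*

- *the closure of $D(t)$ is contained in $\Lambda$;*
- *the central sites of $\partial_uD(t)$ belong to $[A\cup D(t)]_{CN}$ for all $u\in\mathcal Q_v$.*

*Then $D(\ell)\subset[A\cup F(D)]_{O(N)}$, where the implicit constant may depend on $v$ and $C$.*

*Proof.* The case $\ell=0$ is Lemma 4.3, so let $\ell\ge1$. For suitable numbers $a_u$,
$$D(t)=\{x:\ \langle x,u\rangle<a_u+t\langle v,u\rangle\text{ for all }u\in\mathcal Q\}.$$
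Let $0=t_0<\dots<t_m=1$ consist of $0$, $1$ and the times in between at which the line of some side $\partial_uD(t)$, $u\in\mathcal Q_v$, contains a lattice point. These lines have fixed rational slopes, so $m=O(1)$.

Consider a site $x\in D(t_{i+1})$. For $u\notin\mathcal Q_v$, it satisfies the strict inequality above at time $t_i$ as well. For $u\in\mathcal Q_v$, it satisfies the weak inequality at time $t_i$, since otherwise equality would hold at some time in $(t_i,t_{i+1})$. Thus $x$ belongs to $D(t_i)$ or to its $v$-front. The hypothesis, Lemma 3.3 and Lemma 3.7(b) give
$$D(t_{i+1})\subset[A\cup D(t_i)]_{CN+O(R)}.$$

Starting from Lemma 4.3 and applying Lemma 3.7(b) $m$ more times, we get $D(1)\subset[A\cup F(D)]_{O(N)}$. In the same way, and with the same constant,
$$D(j+1)\subset[A\cup F(D(j))]_{O(N)}\qquad(0\le j<\ell).$$
Apply Lemma 3.7(c) with $S_j=F(D(j))$ for $j<\ell$ and $S_\ell=D(\ell)$. The additional cost is $O(R\log M)=O(N)$. ∎

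### 4.3. Base case

**Lemma 4.5.** *Let $u\in\mathcal Q_{v_0}$ and let $x$ be a central site of $\partial_uD$. If $B(x,\rho)$ is contained in $\Lambda$ and is good for $A$, then $x\in[A\cup D]_h$. In particular, $u$ is passable.*

*Proof.* If $u$ is unstable, then $D$ satisfies the constraint at $x$ by (3). Otherwise, the short test at $(x,u)$ lies in $B(x,\rho)$, so $x-y_i^u+Z_u\subset A$ for some $i\le h$. Infect successively
$$x-y_i^u+y_1^u,\quad x-y_i^u+y_2^u,\quad\dots,\quad x-y_i^u+y_i^u=x.$$
By Lemma 3.4, each step uses only the helping set, earlier sites of this list, and sites of $x-y_i^u+\mathbb H_u\subset x+\mathbb H_u$. All sites involved are within distance $2rh+O(1)\le\rho$ of $x$. Those of the last kind therefore belong to $D$, by (3). ∎

### 4.4. Induction step

**Lemma 4.6** (Turning). *Let $v\in V\cup(-V)$. If all directions of $\mathcal Q_v$ are passable, then so are the two directions orthogonal to $v$.*

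*Proof.* Let $u\perp v$, let $D$ be $C$-deep for a sufficiently large constant $C$, and let $x$ be a central site of $\partial_uD$. The droplets $D+tv$ with $0\le t\le L$ are $(C-\|v\|)$-deep. Hence Lemma 4.4 applies for each $\ell\le L$, and
$$T:=\bigcup_{j=0}^L(D+jv)\subset[A\cup D]_{O(N)}.\tag{6}$$

Put $S_j=\{x+(j+1)v,\dots,x+(j+r)v\}$. Since $A$ passes the long test at $(x,v)$, we have $S_a\subset A$ for some $0\le a<L$.

Let $u'$ be the neighbour of $u$ in $\mathcal Q$ with $\langle u',v\rangle<0$. As $v$ is primitive, $X(u,u')\subset\mathbb H_u\cup\{v,2v,\dots,rv\}$. Moreover, $x+jv$ is a central site of $\partial_u(D+jv)$. So (3) yields $x+jv+X(u,u')\subset T\cup S_j$, and therefore
$$S_{j-1}\subset[A\cup T\cup S_j]_1\qquad(0\le j\le a).$$
Lemma 3.7(c), applied to $S_a,S_{a-1},\dots,S_{-1}$, gives $x\in S_{-1}\subset[A\cup T]_{O(\log L)}$. By (6) and Lemma 3.7(b), $x\in[A\cup D]_{O(N)}$. ∎

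*Proof of Theorem 4.2.* Suppose that some directions of $\mathcal Q$ are not passable. By Lemma 4.5, none of them lies in the open semicircle centred at $v_0/\|v_0\|$. Rotate this semicircle, possibly by a zero angle, until one of its endpoints first equals such a direction $u$. The semicircle is now $\{w:\langle w,v\rangle>0\}$ for some $v\in V\cup(-V)$ orthogonal to $u$, and all of $\mathcal Q_v$ is passable. This contradicts Lemma 4.6. ∎

## 5. Proof of Theorem 1

### 5.1. Roadmap

Since $N\log(1/q)=O(q^{-\alpha}\log^3(1/q))$, it remains to prove that
$$T_{\rm rel}\le q^{-O(N)}.\tag{7}$$
There are four steps.

(a) We define an event $\mathcal G$ on which a path of good regions in $\mathbb H$ leads from the origin to an infected frame.

(b) We check that Lemma 3.8 applies to $\mathcal G$.

(c) On $\mathcal G$, we use the frame to infect the origin and then restore all other sites.

(d) We bound the congestion of the resulting legal paths.

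### 5.2. Proof

#### 5.2.1. Step (a)

Write $A=A'\cup A''$, where $A'$ and $A''$ are independent and have product laws of densities $q/2$ and $q/(2-q)\ge q/2$. Then $A$ has law $\mu$. Let $\xi_x=(\mathbf 1_{x\in A'},\mathbf 1_{x\in A''})$.

Put $b=\|v_0\|+2$. For $z\in\mathbb N^2$ define
$$\Lambda_z=B(Mz,bM),\qquad D_z=D_*+M(z-v_0),\qquad F_z=F(D_z).$$
The frames $F_z$ are disjoint lattice translates of each other. Recall that $e_1,e_2,-v_0\in\mathbb H$ and $R=o(M)$. Hence, for nearest neighbours $z,z'\in\mathbb N^2$ and $0\le t\le M$,
$$\operatorname{dist}\big(D_z+t(z'-z),\ \mathbb R^2\setminus(\Lambda_z\cap\mathbb H)\big)=\Omega(M).\tag{8}$$

Call $z$ *open* if $\Lambda_z\cap\mathbb H$ is good for $A'$, and *closed* otherwise. Set
$$p=(q/2)^{|F_0|},\qquad K=\lceil Mp^{-2}\rceil=e^{O(N)}.$$
For $0\le k\le K$, let $\mathcal E_k$ be the event that a nearest-neighbour path of open vertices in $\{0,\dots,k\}^2$ joins $0$ to a vertex of sup-norm $k$. Let $\mathcal E_{-1}$ be the sure event. Finally, let $\mathcal G$ be the event that some path realising $\mathcal E_K$ contains a vertex $z$ with $F_z\subset A''$.

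#### 5.2.2. Step (b)

The complement of $\mathcal G$ is partitioned by the events
$$\mathcal B_k=\mathcal E_{k-1}\setminus\mathcal E_k\quad(0\le k\le K),\qquad\mathcal B_{K+1}=\mathcal E_K\setminus\mathcal G.$$
Each $\mathcal B_k$ is determined by the variables in $\Delta_k=\mathbb H\cap\bigcup_{z\in\{0,\dots,k\}^2}\Lambda_z$, a set of $O((k+1)^2M^2)$ sites.

Since $M$ is polynomial in $1/q$ and does not depend on $C_0$, Observation 3.6 lets us fix $C_0$ so that each vertex is closed with probability at most $M^{-4(4b+1)^2}$. Among any $m$ distinct vertices, at least $m/(4b+1)^2$ have pairwise disjoint balls $\Lambda_z$. So all $m$ are closed with probability at most $M^{-4m}$.

For $k\le K$ we use a Peierls argument. On $\mathcal B_k$, the open cluster of $0$ in $\mathbb N^2$ is finite. By planar duality, some self-avoiding path of closed vertices, with diagonal steps allowed, joins the two axes and separates $0$ from infinity in $\mathbb N^2$. (For $k=0$ this path is the single vertex $0$.) If it has $m$ vertices, it lies in $\{0,\dots,m-1\}^2$, so $\mathcal E_{k-1}$ forces $m>k$. There are at most $m8^m$ such paths, whence
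$$\mathbb P(\mathcal B_k)\le\sum_{m>k}m8^mM^{-4m}\le M^{-3(k+1)}.$$

For the last event, condition on $A'$ and select a path realising $\mathcal E_K$. It has at least $K$ vertices, whose frames lie in $A''$ independently, each with probability at least $p$. Hence $\mathbb P(\mathcal B_{K+1})\le e^{-pK}\le e^{-\sqrt K}$.

As $M\le K$, the sum in (5) is at most
$$O(M)\sum_{k\ge0}(k+1)M^{-3(k+1)/2}+O(K^2)e^{-\sqrt K/2}=o(1).$$
Thus Lemma 3.8 applies.

#### 5.2.3. Step (c)

Let $C_2$ be a large constant. Let $\mathcal P$ be the family of all sets of at most $C_2N$ sites that are contained in $\{0\}\cup\Lambda_z$ for some $z\in\{0,\dots,K\}^2$. Then
$$|\mathcal P|\le(K+1)^2M^{O(N)}=q^{-O(N)}.\tag{9}$$
Write $A^-=A\setminus\{0\}$.

**Lemma 5.1.** *On $\mathcal G$ there is a legal path from $A^-$ to $A^-\cup\{0\}$ whose terms all have the form $A^-\cup P$ with $P\in\mathcal P$.*

*Proof.* If $z$ is open, then $\Lambda_z\cap\mathbb H$ is good for $A^-$, because $0\notin\mathbb H$.

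Let $z,z'\in\{0,\dots,K\}^2$ be open neighbours. By (8), and since $L=o(M)$, the droplets $D_z+t(z'-z)$ with $0\le t\le M$ are $C$-deep in $\Lambda_z$ for any fixed $C$. Theorem 4.2 and Lemma 4.4 give
$$F_{z'}\subset[A^-\cup F_z]^{\Lambda_z}_{O(N)}.$$
By Lemma 3.7(a), a path of the required form joins $A^-\cup F_z$ to $A^-\cup F_z\cup F_{z'}$. Exchanging $z$ and $z'$ and reversing the path, we may continue to $A^-\cup F_{z'}$.

On $\mathcal G$, the vertex $0$ is joined by open vertices to some $z$ with $A^-\cup F_z=A^-$. Concatenation therefore gives a path $\gamma$ of the required form from $A^-$ to $A^-\cup F_0$.

Next consider the droplets $D_0+tv_0=D_*-(M-t)v_0$ with $0\le t\le M$. They lie in $\Lambda_0$, at distance at least $M$ from its complement. By (4), the ball of radius $\rho$ around any of their central sites lies in $\Lambda_0\cap\mathbb H$, and so is good. Lemmas 4.5 and 4.4 yield
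$$0\in D_*\subset[A^-\cup F_0]^{\Lambda_0}_{O(N)}.$$
By Lemma 3.7(a) we can pass from $A^-\cup F_0$ to $A^-\cup F_0\cup\{0\}$. To finish, retrace $\gamma$ with the origin added to every term. ∎

#### 5.2.4. Step (d)

Let $f$ be a local function of $A$. Let $W$ be the set of sites in $\bigcup_{z\in\{0,\dots,K\}^2}\Lambda_z$, so that $|W|=e^{O(N)}$. Recall that
$$\operatorname{Var}_y(f)(A)=q(1-q)\big(f(A\cup\{y\})-f(A\setminus\{y\})\big)^2.$$
After erasing loops, the path of Lemma 5.1 has at most $|\mathcal P|$ terms, all distinct, and it flips only sites of $W$. The Cauchy–Schwarz inequality gives
$$\mathbf 1_{\mathcal G}\operatorname{Var}_0(f)\le|\mathcal P|\sum_{P\in\mathcal P}\sum_{y\in W}\big(c_y\operatorname{Var}_y(f)\big)(A^-\cup P).$$

For fixed $P$, the law of $A^-\cup P$ is $\mu$ conditioned on prescribed states in $P\cup\{0\}$. Its density with respect to $\mu$ is at most $2q^{-|P|}$. Consequently,
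$$\mathbb E\big(\mathbf 1_{\mathcal G}\operatorname{Var}_0(f)\big)\le2q^{-C_2N}|\mathcal P|^2\sum_{y\in W}\mu\big(c_y\operatorname{Var}_y(f)\big).$$
We sum the translates of this inequality over $\mathbb Z^2$. By Lemma 3.8 and (9),
$$\operatorname{Var}(f)\le8q^{-C_2N}|\mathcal P|^2|W|\,\mathcal D(f)\le q^{-O(N)}\mathcal D(f).$$
This proves (7). Together with (1) and (2), it gives Theorem 1. ∎

## 6. Open problems

The power $3$ of the logarithm in Theorem 1 is optimal for unbalanced rooted families [7]. For the other families with finitely many stable directions, better bounds are known by considerably longer arguments [6]. In our proof the three logarithms come from the size of a droplet, the number of checkpoints and the cost of one additional infection. It would be interesting to know whether counting additional infections can also give the sharp power $2$ for unbalanced unrooted families. This would require moving a droplet with only $O(R)$ of them.

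## Appendix

*Proof of Lemma 3.8.* Let $E_W$ denote averaging over the variables in $W$, and let $\|\cdot\|_2$ be the $L^2$ norm. Expand $f=\sum_Sf_S$ over finite sets of sites, where
$$f_S=\prod_{x\in S}(1-E_{\{x\}})\,E_{\mathbb Z^2\setminus S}f.$$
This is the Hoeffding decomposition. Its terms are orthogonal, and only finitely many are non-zero. Moreover, $E_Wf_S$ equals $f_S$ if $S\cap W=\varnothing$ and vanishes otherwise.

Put $g_x=f-E_{\{x\}}f=\sum_{S\ni x}f_S$. The sites of $x+\mathbb H$ are exactly those preceding $x$ in our order. Hence $E_{x+\mathbb H}\,g_x=\sum_{\min S=x}f_S$, and
$$\operatorname{Var}(f)=\sum_x\|E_{x+\mathbb H}\,g_x\|_2^2.\tag{10}$$

Split $g_x=\mathbf 1_{\mathcal G^x}g_x+\sum_k\mathbf 1_{\mathcal B_k^x}g_x$. The event $\mathcal G^x$ does not depend on $\xi_x$, so Jensen's inequality gives
$$\|E_{x+\mathbb H}(\mathbf 1_{\mathcal G^x}g_x)\|_2^2\le\mathbb E(\mathbf 1_{\mathcal G^x}g_x^2)=\mathbb E\big(\mathbf 1_{\mathcal G^x}\operatorname{Var}_x(f)\big).$$

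For the other terms, let $g_{x,k}=E_{x+(\mathbb H\setminus\Delta_k)}\,g_x$. By Cauchy–Schwarz,
$$\|E_{x+\mathbb H}(\mathbf 1_{\mathcal B_k^x}g_x)\|_2^2=\|E_{x+\Delta_k}(\mathbf 1_{\mathcal B_k^x}g_{x,k})\|_2^2\le\mathbb P(\mathcal B_k)\|g_{x,k}\|_2^2.$$
The term $f_S$ appears in $g_{x,k}$ only if $x\in S$ and $S\cap(x+\mathbb H)\subset x+\Delta_k$. In that case $\min S\in x+(\Delta_k\cup\{0\})$. Each non-empty $S$ therefore contributes for at most $|\Delta_k|+1$ values of $x$, so
$$\sum_x\|g_{x,k}\|_2^2\le(|\Delta_k|+1)\operatorname{Var}(f).$$

Inserting these bounds in (10) and using the triangle inequality in $\ell^2(\mathbb Z^2;L^2)$, we obtain
$$\sqrt{\operatorname{Var}(f)}\le\Big(\sum_x\mathbb E\big(\mathbf 1_{\mathcal G^x}\operatorname{Var}_x(f)\big)\Big)^{1/2}+\sqrt{\operatorname{Var}(f)}\sum_k\sqrt{(|\Delta_k|+1)\mathbb P(\mathcal B_k)}.$$
The lemma now follows from (5). ∎

## References

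[1] C. H. Bennett, Time/space trade-offs for reversible computation, *SIAM J. Comput.* 18 (1989).

[2] B. Bollobás, H. Duminil-Copin, R. Morris and P. Smith, Universality for two-dimensional critical cellular automata, *Proc. Lond. Math. Soc.* 126 (2023). arXiv:1406.6680.

[3] B. Bollobás, P. Smith and A. Uzzell, Monotone cellular automata in a random environment, *Combin. Probab. Comput.* 24 (2015).

[4] N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, Facilitated spin models: recent and new results, in *Methods of Contemporary Mathematical Statistical Physics*, Lecture Notes in Math. 1970, Springer, 2009.

[5] F. Chung, P. Diaconis and R. Graham, Combinatorics for the East model, *Adv. in Appl. Math.* 27 (2001).

[6] I. Hartarsky, Refined universality for critical KCM: upper bounds, *Comm. Math. Phys.* 405 (2024). arXiv:2104.02329.

[7] I. Hartarsky and L. Marêché, Refined universality for critical KCM: lower bounds, *Combin. Probab. Comput.* 31 (2022). arXiv:2011.06952.

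[8] I. Hartarsky, L. Marêché and C. Toninelli, Universality for critical KCM: infinite number of stable directions, *Probab. Theory Related Fields* 178 (2020). arXiv:1904.09145.

[9] I. Hartarsky, F. Martinelli and C. Toninelli, Universality for critical KCM: finite number of stable directions, *Ann. Probab.* 49 (2021). arXiv:1910.06782.

[10] I. Hartarsky and C. Toninelli, *Kinetically Constrained Models*, SpringerBriefs in Mathematical Physics 53, Springer. arXiv:2412.13634.

[11] M. Li, J. Tromp and P. Vitányi, Reversible simulation of irreversible computation, *Physica D* 120 (1998).

[12] F. Martinelli, R. Morris and C. Toninelli, Universality results for kinetically constrained spin models in two dimensions, *Comm. Math. Phys.* 369 (2019). arXiv:1801.01934.

[13] F. Martinelli and C. Toninelli, Towards a universality picture for the relaxation to equilibrium of kinetically constrained models, *Ann. Probab.* 47 (2019). arXiv:1701.00107.
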